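\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\chr}{char}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}

\title{Terao's conjecture in characteristic $11$:\\ higher rank and all realizations of Tsujie's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over any field containing $\F_{121}$, we give irreducible counterexamples to Terao's conjecture in each rank $\ell\ge 3$, with logarithmic modules of projective dimension up to $\lfloor(\ell-1)/2\rfloor$.
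We also determine, without a computer, all realizations over all fields of the lattice in Tsujie's counterexample, and decide which of them are free.
\end{abstract}

\section{Introduction}
Fix a field $\K$ and a finite set $\A$ of linear hyperplanes in $V=\K^{\ell}$.
We write $L(\A)$ for the intersection lattice, $S$ for the ring of polynomials on $V$, and $\alpha_H$ for a linear form defining $H\in\A$.
With $\iota_\alpha$ denoting contraction with a linear form $\alpha$, put
\[
D^p(\A)=\Bigl\{\theta\in S\otimes\textstyle\bigwedge^pV \Bigm| \alpha_H \text{ divides } \iota_{\alpha_H}\theta \text{ for every } H\in\A\Bigr\}.
\]
Then $D(\A)=D^1(\A)$ is the module of logarithmic derivations.
If it is a free $S$-module, $\A$ is called free, and the degrees of a homogeneous basis are its exponents.
In that case all $D^p(\A)$ are free \cite[Chapter 4]{OT}.
Hence the number
\[
\delta(\A)=\max_p\ \pd_S D^p(\A)
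\]
vanishes exactly for free arrangements.

\begin{conjecture}[Terao {\cite[Problem 1]{Terao}}, {\cite[Conjecture 4.138]{OT}}]\label{conj}
If two arrangements over the same field $\K$ have isomorphic intersection lattices and one of them is free, then so is the other.
\end{conjecture}

In rank $3$, the conjecture holds for up to $14$ hyperplanes over any field by Barakat and K\"uhne \cite{BK}, and for up to $20$ hyperplanes over $\mathbb{C}$ by Anghel and Stan \cite{AS}.
Ziegler \cite[Example 4.1]{Ziegler} used a Frobenius derivation to show that freeness can change with the characteristic.
Recently Tsujie \cite{Tsujie} disproved the conjecture for $\K=\F_{121}$ and $\ell=3$.
He found $27$ planes defined over $\mathbb{Z}[\psi]$, where $\psi^3=\psi^2+1$, and checked the following by computer:
\begin{itemize}
\item The reductions modulo the two primes above $11$ have the same lattice $L$.
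\item One reduction is free and the other is not.
\end{itemize}

We extend this result to every rank, and show that $\delta$ is unbounded on realizations of lattices of free arrangements.
Tsujie's theorem is the case $\K=\F_{121}$, $\ell=3$ of the following.

\begin{theorem}\label{thm:rank}
Let $\K\supseteq\F_{121}$, $\ell\ge3$, and $k=\lfloor(\ell-1)/2\rfloor$.
There are irreducible arrangements $\B_0,\dots,\B_k$ of rank $\ell$ in $\K^\ell$ with isomorphic intersection lattices such that $\delta(\B_j)=j$ for all $j$.
In particular, $\B_0$ is free and $\B_1,\dots,\B_k$ are not.
\end{theorem}

The second theorem describes all realizations of $L$.
It shows that, for this lattice, the assumption on $\K$ is sharp.
For a root $u\in\K$ of $x^3-x^2-1$, let $\A_u$ be Tsujie's arrangement with $\psi$ replaced by $u$.

\begin{theorem}\label{thm:all}
Let $\K$ be any field.
\begin{enumerate}
\item[(1)] If $\chr\K\in\{2,3\}$, no arrangement in $\K^3$ has lattice $L$.
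Otherwise, the arrangements in $\K^3$ with lattice $L$ are, up to a change of coordinates, exactly the $\A_u$ with $u\in\K$ and $u^3=u^2+1$.
\item[(2)] Such a realization $\A_u$ is non-free if and only if $\chr\K=11$ and $u=5$.
In all other cases it is free with exponents $(1,13,13)$.
\item[(3)] The lattice $L$ violates Conjecture \ref{conj} over $\K$ if and only if $\K\supseteq\F_{121}$.
\end{enumerate}
\end{theorem}

These results fall short of deciding Conjecture \ref{conj} for all fields.
We obtain no counterexample in characteristic $0$, or over any other field not containing $\F_{121}$.
Moreover, each non-free $\B_j$ has Tsujie's non-free arrangement as a localization.

The $27$ linear forms are taken from \cite{Tsujie}, but we do not use the computer calculations made there.
Detecting freeness by a determinant attached to a Ziegler restriction goes back to Wakefield and Yuzvinsky \cite{WY}; see also \cite{BK}.
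The point count over $\F_{11}$ follows Yoshinaga \cite{Yos06}.
The arrangements $\B_j$ are parallel connections.
This is a classical operation, and it is known to preserve freeness; see \cite{FP,TsujieMod}.

\section{Construction}

\subsection{The lattice}
Let $u\in\K$ satisfy $u^3=u^2+1$, and put $\pi=u+1$.
Then $u\neq0$, and
\begin{equation}\label{eq:units}
\begin{gathered}
u-1=u^{-2},\quad u^2-1=\pi u^{-2},\quad u^3-1=u^2,\quad u^4-1=\pi u,\quad u^6-1=\pi^2u,\\
u^2+1=u^3,\quad u^3+1=\pi^2u^{-1},\quad \pi(u^4+1)=3u^4,\\
u^5+1=\pi u^3,\quad u^7+1=2\pi u^3 .
\end{gathered}
\end{equation}
We regard planes in $\K^3$ as projective lines and write $[a,b,c]$ for the line $ax+by+cz=0$.
The arrangement $\A_u$ consists of the following lines.
\[
\begin{array}{lll}
H_1=[1,0,0] & H_2=[0,1,0] & H_3=[0,0,1]\\
H_4=[1,-1,0] & H_5=[0,1,-1] & H_6=[-u,0,1]\\
H_7=[1,0,-1] & H_8=[-u,1,0] & H_9=[0,-u,1]\\
H_{10}=[1,-1,1] & H_{11}=[u,1,-1] & H_{12}=[-u,u,1]\\
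H_{13}=[1,-u^2,1] & H_{14}=[u,1,-u^2] & H_{15}=[-u^3,u,1]\\
H_{16}=[1,-u^2,u^2] & H_{17}=[u^3,1,-u^2] & H_{18}=[-u^3,u^3,1]\\
H_{19}=[1,u,-u] & H_{20}=[-u^2,1,u] & H_{21}=[u^2,-u^2,1]\\
H_{22}=[1,u,-u^3] & H_{23}=[-u^4,1,u] & H_{24}=[u^2,-u^4,1]\\
H_{25}=[1,u^3,-u^3] & H_{26}=[-u^4,1,u^3] & H_{27}=[u^4,-u^4,1]
\end{array}
\]
The projective transformation $\sigma(x:y:z)=(z:ux:uy)$ sends $[a,b,c]$ to $[uc,a,b]$.
Thus it permutes each row cyclically.

We call the $48$ index sets in Table \ref{tab} \emph{blocks}.
Substitution shows that the point $P$ in each row lies on all lines of the first block of that row.
By symmetry, the lines of every block have a common point.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
$P$ & block at $P$ & block at $\sigma P$ & block at $\sigma^2P$\\
\midrule
$(1:1:0)$ & 3,4,10,12,18,21,27 & 1,5,10,11,16,19,25 & 2,6,11,12,17,20,26\\
$(1:u:1)$ & 7,8,15,16,21,22,26 & 8,9,13,17,19,23,27 & 7,9,14,18,20,24,25\\
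\midrule
$(0:1:0)$ & 1,3,6,7 & 1,2,4,8 & 2,3,5,9\\
$(u^2:1:0)$ & 3,13,16,24 & 1,14,17,22 & 2,15,18,23\\
$(1:1:\pi)$ & 4,11,23,24 & 5,12,22,24 & 6,10,22,23\\
$(u^2:u^2:\pi)$ & 4,13,14,26 & 5,14,15,27 & 6,13,15,25\\
\midrule
$(1:-u:0)$ & 3,11,14 & 1,12,15 & 2,10,13\\
$(1:u^2:0)$ & 3,15,20 & 1,13,21 & 2,14,19\\
$(-u:1:0)$ & 3,19,22 & 1,20,23 & 2,21,24\\
$(1:u^4:0)$ & 3,23,26 & 1,24,27 & 2,22,25\\
$(1:1:1)$ & 4,5,7 & 5,6,8 & 4,6,9\\
$(u:u:\pi)$ & 4,15,19 & 5,13,20 & 6,14,21\\
$(u^3:u^3:\pi)$ & 4,20,22 & 5,21,23 & 6,19,24\\
$(u^3:1:u^3)$ & 7,12,19 & 8,10,20 & 9,11,21\\
$(u^3:\pi:u^2)$ & 13,18,22 & 14,16,23 & 15,17,24\\
$(u^2:\pi:u)$ & 16,20,27 & 17,21,25 & 18,19,26\\
\bottomrule
\end{tabular}
\caption{The blocks.}\label{tab}
\end{table}

By inspection, two different blocks share at most one index.
Let $L$ be the geometric lattice of rank $3$ on $\{1,\dots,27\}$ whose elements of rank $2$ are the blocks and the pairs contained in no block.
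We will prove $L(\A_u)=L$ for $\chr\K\ne2,3$, so this is the lattice of \cite{Tsujie}.
There are $6$ blocks of size $7$, $12$ of size $4$, and $30$ of size $3$.
This leaves $351-126-72-90=63$ pairs.
Therefore
\begin{equation}\label{eq:195}
\sum_{B\in L,\ \operatorname{rank}B=2}(|B|-1)=36+36+60+63=195 .
\end{equation}

For an arrangement $\A$ of $27$ lines, let $m_P$ be the number of lines through an intersection point $P$, and put $b(\A)=\sum_P(m_P-1)-26$.
The characteristic polynomial of $\A$ is $(t-1)(t^2-26t+b(\A))$.

The other lines of $\A_u$ meet $H_3$ at the points $(r:1:0)$ listed below, where $r=\infty$ means $(1:0:0)$.
The last column, defined for $\pi\neq0$, is used in Lemma \ref{lem:det}.
\begin{equation}\label{eq:H3}
\begin{array}{c|l|c}
r & \text{lines} & Y=\pi/(1-r)\\ \hline
1 & 4,10,12,18,21,27 & \infty\\
\infty & 2,5,9 & 0\\
0 & 1,6,7 & \pi\\
u^2 & 13,16,24 & -u^2\\
-u & 19,22 & 1\\
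-u^{-1} & 11,14 & u\\
u^{-4} & 23,26 & u^3\\
u^{-2} & 15,20 & u^4\\
u^{-1} & 8 & \pi u^3\\
-u^{-3} & 17 & u^4/\pi\\
-u^3 & 25 & u/\pi
\end{array}
\end{equation}

\begin{lemma}\label{lem:b}
Assume $\chr\K\ne2,3$.
Then the eleven points in \eqref{eq:H3} are distinct, and so are the $27$ lines.
Moreover $b(\A_u)\le169$, and equality implies $L(\A_u)=L$.
\end{lemma}

\begin{proof}
A coincidence in the first column of \eqref{eq:H3} gives $u^n=1$ for some $n\in\{1,2,3,4,6\}$, or $u^n=-1$ for some $n\in\{0,1,2,3,4,5,7\}$.
Since $\pi(u^4+1)=3u^4\neq0$, the identities \eqref{eq:units} exclude all these cases.

Suppose that $H_i=H_j$ with $i\ne j$.
Comparing zero coefficients gives $i,j>3$.
By the first assertion, $\{3,i,j\}$ is contained in a block.
By symmetry, so are $\{1,i,j\}$ and $\{2,i,j\}$.
These three blocks share two indices and hence coincide.
This is impossible, because no block contains $\{1,2,3\}$.

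Let $I_P$ be the set of indices of the lines through an intersection point $P$.
Each element $B\in L$ of rank $2$ lies in exactly one $I_P$.
For $i\in I_P$, the sets $B\setminus\{i\}$ with $i\in B\subseteq I_P$ partition $I_P\setminus\{i\}$.
Hence
\[
m_P-1\le\sum_{B\subseteq I_P}(|B|-1).
\]
If some $B$ is a proper subset of $I_P$, choosing $i\notin B$ shows that the inequality is strict.
Summing over $P$ and using \eqref{eq:195} finishes the proof.
\end{proof}

\subsection{Freeness}
Let $\A$ be a line arrangement and $H\in\A$.
The Ziegler restriction of $\A$ to $H$ assigns the multiplicity $m_P-1$ to each intersection point $P\in H$.
Its derivations are the polynomial vector fields $\theta$ on the plane $H$ such that $\beta_P^{\,m_P-1}$ divides $\theta(\beta_P)$ for all $P$, where $\beta_P$ is a linear form on $H$ defining $P$.
They form a free module of rank $2$.
The degrees $e_1,e_2$ of a homogeneous basis, called the exponents, satisfy $e_1+e_2=|\A|-1$.
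We use the following case of Yoshinaga's criterion.

\begin{theorem}[{\cite[Theorem 3.2]{Yos05}}; for arbitrary fields see {\cite{Yos06}, \cite[Theorem 2.3]{Abe}}]\label{thm:Y}
For a rank $3$ arrangement $\A$ of $27$ lines and any $H\in\A$, we have $b(\A)\ge e_1e_2$.
Equality holds if and only if $\A$ is free, and the exponents of $\A$ are then $(1,e_1,e_2)$.
\end{theorem}

\begin{lemma}\label{lem:det}
Assume $\chr\K\ne2,3$ and $2u+1\ne0$.
Then the Ziegler restriction of $\A_u$ to $H_3$ has exponents $(13,13)$.
\end{lemma}

\begin{proof}
Since $e_1+e_2=26$, it suffices to show that every derivation $\theta$ of degree $12$ of the restriction is zero.
Use the coordinates $X=\pi y$ and $T=y-x$ on $H_3$, and put $Y=X/T$.
This is the coordinate in \eqref{eq:H3}.
The point $Y=\infty$ has multiplicity $6$.
Let $c$ run over the ten finite points, and let $\mu_c$ be the multiplicity of $c$.

Dehomogenize $\theta(X)$ and $\theta(T)$ to $f,g\in\K[Y]$.
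Then
\[
\deg f\le12,\qquad \deg g\le6,\qquad f\equiv cg \pmod{(Y-c)^{\mu_c}}\quad\text{for all }c .
\]
Put $F=\prod_c(Y-c)$ and $G=\prod_c(Y-c)^{\mu_c-1}$.
Both have degree $10$.
The polynomial $f-Yg$ vanishes at every $c$, so $f-Yg=Fv$ with $\deg v\le2$.
Since $f-cg=Fv+(Y-c)g$, we obtain
\begin{equation}\label{eq:cong}
g\equiv-\frac{Fv}{Y-c}\pmod{(Y-c)^{\mu_c-1}} .
\end{equation}
If $v=0$, then $G$ divides $g$, and so $g=f=0$.
It remains to prove $v=0$.

Define a rational function $R$ and a linear functional $\phi$ on $\K[Y]$ by
\[
R=\frac{\pi^2F}{G}=\frac{(Y-\pi u^3)(\pi Y-u^4)(\pi Y-u)}{Y(Y-\pi)(Y+u^2)},
\qquad
\phi(h)=\sum_c\Res_{Y=c}\frac{hR}{Y-c}\,dY .
\]
If $\deg w\le2$, then $\deg(gw)\le\deg G-2$.
Hence the residues of $gw\,dY/G$ at the points $c$ sum to zero.
By \eqref{eq:cong}, this means
\begin{equation}\label{eq:kernel}
\phi(vw)=0\qquad\text{whenever }\deg w\le2 .
\end{equation}

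Write $R=\rho_c(Y-c)^{-1}+\kappa_c+\cdots$ near $c$.
Then $\phi(h)=\sum_c\bigl(\rho_ch'(c)+\kappa_ch(c)\bigr)$.
Both coefficients vanish when $\mu_c=1$.
At the other seven points, \eqref{eq:units} gives
\[
\begin{array}{c|ccccccc}
c & 0 & \pi & -u^2 & 1 & u & u^3 & u^4\\ \hline
\rho_c & u^6 & -u^3 & -u^{11} & 0&0&0&0\\
\kappa_c & -u^6(2+\pi^{-1}) & -u^3(1+\pi^{-1}) & u^2 & -u^3 & -2u^3/\pi & -2u^6/\pi & -u^3
\end{array}
\]
Reducing with $u^3=u^2+1$, we find $\phi(Y^n)=-2u^3a_n$ for $0\le n\le4$, where
\begin{gather*}
a_0=4-u+2u^2,\qquad a_1=5+4u+4u^2,\qquad a_2=-3-6u^2,\\
a_3=50+37u+73u^2,\qquad a_4=-6-6u^2 .
\end{gather*}
The determinant of $(a_{i+j})_{0\le i,j\le2}$ is the sum of the four terms
\begin{align*}
a_0(a_2a_4-a_3^2)&=-90004-61415u-131897u^2,\\
2a_1a_2a_3&=-31356-21402u-45918u^2,\\
-a_1^2a_4&=1398+960u+2022u^2,\\
-a_2^3&=783+540u+1134u^2 .
\end{align*}
Therefore
\begin{align*}
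\det(a_{i+j})&=-(119179+81317u+174659u^2)\\
&=-u^7(8219+5593u+12025u^2)=-u^7(u^4+1)^3(2u+1)^4 .
\end{align*}
This is nonzero by \eqref{eq:units} and our assumptions.
Now \eqref{eq:kernel} gives $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We first treat $\A_u$ when $\chr\K\ne2,3$.
Suppose that $2u+1\ne0$.
Lemma \ref{lem:det} and Theorem \ref{thm:Y} give $b(\A_u)\ge169$.
By Lemma \ref{lem:b}, equality holds and $L(\A_u)=L$.
Hence $\A_u$ is free with exponents $(1,13,13)$.

Suppose that $2u+1=0$.
Then $0=8(u^3-u^2-1)=-11$, so this is exactly the case $\chr\K=11$, $u=5$.
All lines are defined over $\F_{11}$.
The number of points of $\mathbb{P}^2(\F_{11})$ on none of them is
\[
133-27\cdot12+\sum_P(m_P-1)=b(\A_5)-165 .
\]
Substitution shows that $(1:3:9)$ and $(1:6:3)$ are such points.
So are the images $(1:9:10)$ and $(1:6:10)$ of the latter under $\sigma$ and $\sigma^2$.
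Thus $b(\A_5)\ge169$, and Lemma \ref{lem:b} gives $b(\A_5)=169$ and $L(\A_5)=L$.

Non-freeness follows from Ziegler's argument.
The derivation $x^{11}\partial_x+y^{11}\partial_y+z^{11}\partial_z$ sends each $\F_{11}$-linear form to its eleventh power, so it lies in $D(\A_5)$.
It does not lie in $S\theta_E$, where $\theta_E$ is the Euler derivation.
By Theorem \ref{thm:Y}, freeness would force the exponents $(1,13,13)$, and then $D(\A_5)$ would agree with $S\theta_E$ in degree $11$.
Hence $\A_5$ is not free.

Next, let $H'_1,\dots,H'_{27}$ be any realization of $L$ over any field $\K$.
The blocks $\{1,2,4,8\}$, $\{2,3,5,9\}$ and $\{1,3,6,7\}$ allow us to choose coordinates in which $H'_i=H_i$ for $i\le5$ and $H'_6=[-u,0,1]$ for some $u\in\K^\times$.
The blocks $\{4,5,7\}$, $\{5,6,8\}$ and $\{4,6,9\}$ then give
\[
H'_7=[1,0,-1],\qquad H'_8=[-u,1,0],\qquad H'_9=[0,-u,1].
\]
The line $H'_{12}$ joins $H'_3\cap H'_4$ and $H'_2\cap H'_6$, and $H'_{19}$ joins $H'_1\cap H'_5$ and $H'_8\cap H'_9$.
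Hence $H'_{12}=[-u,u,1]$ and $H'_{19}=[u^2-u,1,-1]$.
Since $\{7,12,19\}$ is a block, the point $H'_7\cap H'_{12}=(u:u-1:u)$ lies on $H'_{19}$.
This says that $u^3-u^2-1=0$.

We now have $H'_i=H_i$ for $i\le9$.
Each block of size $7$ contains two such indices, so its common point is the one given by Table \ref{tab}.
Each of the indices $10$--$12$, $16$--$21$ and $25$--$27$ lies in two blocks of size $7$.
Different blocks have different common points in a realization of $L$, so $H'_i=H_i$ for these indices.
This also determines the common points of $\{3,13,16,24\}$, $\{1,14,17,22\}$ and $\{2,15,18,23\}$.
Each of the six remaining indices lies in one of these three blocks and in a block of size $7$.
Therefore $H'_i=H_i$ for all $i$.

If $\chr\K=2$, then \eqref{eq:H3} shows that $H_3,H_8,H_{11}$ are concurrent.
If $\chr\K=3$, then $u=-1$ or $u^4=-1$ by \eqref{eq:units}.
Accordingly, $H_3,H_4,H_{19}$ or $H_3,H_8,H_{25}$ are concurrent.
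None of these triples lies in a block, so $L$ has no realization in these characteristics.
This proves (1) and (2).

Over $\F_{11}$ we have $x^3-x^2-1=(x-5)(x^2+4x+9)$, and the quadratic factor is irreducible.
Thus a field of characteristic $11$ contains a root other than $5$ if and only if it contains $\F_{121}$.
This proves (3).
\end{proof}

\subsection{Higher rank}
For $1\le i\le n$, let $\C_i$ be an arrangement with coordinate ring $S_i=\K[\mathbf{x}_i,z]$ that contains the hyperplane $z=0$.
Here $\mathbf{x}_1,\dots,\mathbf{x}_n$ are disjoint sets of variables.
The \emph{parallel connection} $\C$ is the arrangement with coordinate ring
\[
S=\K[\mathbf{x}_1,\dots,\mathbf{x}_n,z]=S_1\otimes_{\K[z]}\dots\otimes_{\K[z]}S_n
\]
given by the defining forms of all the $\C_i$, with $z$ taken once.

\begin{lemma}\label{lem:par}
The lattice $L(\C)$ depends only on the lattices $L(\C_i)$ with their marked atoms $z=0$.
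If all $\C_i$ are irreducible, then so is $\C$.
Moreover, $\delta(\C)=\sum_i\delta(\C_i)$.
\end{lemma}

\begin{proof}
Choose a subset of each $\C_i$, and let $U_i$ be the span of its defining forms.
If exactly $c$ of the spaces $U_i$ contain $z$, then
\[
\dim\sum_iU_i=\sum_i\dim U_i-\max(c-1,0).
\]
This proves the first assertion.
In a product decomposition of $\C$, an irreducible $\C_i$ lies in a single factor, namely the one containing $z=0$.
This proves the second.

For an arrangement containing $z=0$, let $N^p$ be the kernel of $\iota_z$ on $D^p$.
If $\theta\in D^p$, then $z^{-1}\iota_z\theta\in N^{p-1}$, because contractions anticommute.
If $\eta\in N^{p-1}$, then $\theta_E\wedge\eta\in D^p$ and $\iota_z(\theta_E\wedge\eta)=z\eta$.
Hence $D^p\cong N^p\oplus N^{p-1}$ up to a shift of degrees, and $\delta=\max_p\pd N^p$.

Let $V_i$ be the span of the partial derivatives in the variables $\mathbf{x}_i$.
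Put $E_i^p=S_i\otimes_{\K}\bigwedge^pV_i$, so that $N^p(\C_i)\subseteq E_i^p$.
The quotient $E_i^p/N^p(\C_i)$ embeds in a direct sum of modules $S_i/\alpha S_i$, where the linear forms $\alpha$ are not proportional to $z$.
It is therefore a torsion-free graded $\K[z]$-module that is bounded below, hence a free one.
So $N^p(\C_i)$ is a direct summand of $E_i^p$ over $\K[z]$.

All tensor products below are over $\K[z]$.
The module $N^p(\C)$ is contained in the direct sum of the $E_1^{p_1}\otimes\dots\otimes E_n^{p_n}$ with $\sum_i p_i=p$.
Contraction with a form of $\C_i$ acts, up to sign, only on the $i$th factor.
Hence the conditions coming from $\C_i$ cut out of each summand the submodule in which $E_i^{p_i}$ is replaced by $N^{p_i}(\C_i)$.
Intersecting over $i$ and using the splittings above, we get
\[
N^p(\C)=\bigoplus_{p_1+\dots+p_n=p}N^{p_1}(\C_1)\otimes\dots\otimes N^{p_n}(\C_n).
\]
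Take a minimal graded free resolution of each $N^{p_i}(\C_i)$ over $S_i$.
All modules involved are flat over $\K[z]$.
So the tensor product of these resolutions is a free resolution over $S$ of the corresponding summand.
Its differentials have entries of positive degree, so it is minimal.
The summand thus has projective dimension $\sum_i\pd N^{p_i}(\C_i)$.
Taking the maximum over $p_1,\dots,p_n$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $s\in\K$ be a root of $x^2+4x+9$.
By the proof of Theorem \ref{thm:all}, the numbering of the lines identifies both $L(\A_5)$ and $L(\A_s)$ with $L$.
In both arrangements $H_3$ is the plane $z=0$.
Both are irreducible: they have rank $3$ and contain the four planes $H_1,H_2,H_3,H_{10}$ in general position.

Since $\A_s$ is free, $\delta(\A_s)=0$.
Each $D^p(\A_5)$ is a reflexive module over a polynomial ring in three variables, so its projective dimension is at most $1$.
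Since $\A_5$ is not free, $\delta(\A_5)=1$.

Let $\B_j$ be the parallel connection of $j$ copies of $\A_5$ and $k-j$ copies of $\A_s$.
If $\ell$ is even, include one more factor, defined by $zw(w-z)$ in the variables $w,z$.
This factor has rank $2$ and is irreducible and free.
Then $\B_j$ has rank $\ell$.
By Lemma \ref{lem:par}, it is irreducible, its lattice is independent of $j$, and $\delta(\B_j)=j$.
\end{proof}

\section*{AI Disclosure}
This note was written by an AI system. No computer algebra was used.

\end{document}
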